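\documentclass[journal,a4paper,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\sloppy

\title{The Sub-Packetization of Minimum Storage Regenerating Codes Beyond Rate One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An MDS array code with $k$ systematic and $r$ parity disks has optimal repair bandwidth if a lost systematic disk can be rebuilt from a fraction $1/r$ of every other disk. We ask for the least number $\ell^*$ of symbols per disk with which a linear code can do this. For $k\le r+1$, a sub-packetization of $r$ suffices. Just beyond this point the best known general constructions jump to $r^2$, while for $k\le 2r$ the published lower bounds remain of order $r$. We close this gap by showing that $\ell^*=\Theta(r(k-r))$ for all $r<k\le 2r$. We also find the leading constant: $\ell^*=(1+o(1))\,r(k-r)$ whenever $k-r\to\infty$ and the ratio $r/(k-r)$ either tends to infinity or is a fixed integer. Both the codes and the converse are new. For every $r\ge4$, the constructions also improve on the sub-packetization $r^{\lceil k/(r+1)\rceil}$ of Wang, Tamo and Bruck for infinitely many $k$, by a factor that can be as large as $r/3$.
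\end{abstract}

\section{Introduction}

A storage system built on an $(n,k,\ell)$ MDS array code spreads $k\ell$ field symbols over $n$ disks, $\ell$ to a disk, and survives the loss of any $r=n-k$ of them. Most repairs involve only one disk. By the cut-set bound of Dimakis et al.\ \cite{DGWWR}, such a repair must download at least $(n-1)\ell/r$ symbols. The bound is met when each surviving disk sends
\[
\beta=\ell/r
\]
symbols. Codes that meet it are known as \emph{optimal bandwidth} or \emph{minimum storage regenerating} (MSR) codes. We work in the model of Goparaju, Tamo and Calderbank \cite{GTC}: encoding and repair are linear, repair is exact, and the bound must be met for the systematic disks. Throughout, $r\ge2$, and $\ell^*(k,r)$ is the least \emph{sub-packetization} $\ell$ of such a code over any finite field. Determining this function is the main question raised in \cite{GTC}.

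The question is geometric. It asks for $\beta$-dimensional subspaces of $\F^\ell$, each of which can be moved into $r$ independent positions by operators that preserve all the others. A small example shows that $\ell$ need not be a power of $r$.

\begin{example}[A $(10,6,8)$ code]\label{ex:small}
Take the four triples
\[
\{1,3,5\},\quad\{1,4,6\},\quad\{2,3,6\},\quad\{2,4,5\}.
\]
Write $\F^8$ as a direct sum of four planes, one for each triple $b$. Span the plane of $b$ by three vectors $v_{t,b}$, $t\in b$, whose sum is zero. Let $S_t$ be the span of the two vectors with first index $t$. Then $\F^8=S_3\oplus S_4\oplus S_5\oplus S_6$.

Let $b=\{1,3,5\}$. An operator that preserves $S_2,\ldots,S_6$ may send $v_{3,b}$ anywhere in $S_3$ and $v_{5,b}$ anywhere in $S_5$. It may therefore send $v_{1,b}$ anywhere in $S_3\oplus S_5$. Independently, it may send the second generator of $S_1$ anywhere in $S_4\oplus S_6$. Thus four images of $S_1$ span $\F^8$, and the same holds for every $S_t$ by symmetry. By Proposition~\ref{prop:translate} below, this gives an optimal bandwidth code with $k=6$, $r=4$ and $\ell=8$. The construction of \cite{WTB} needs $\ell=16$. \hfill$\square$
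\end{example}

\subsection{Bounds on Sub-Packetization:}

For $k\le r+1$, the product-matrix codes of Rashmi, Shah and Kumar \cite{RSK} have $\beta=1$. Shah et al.\ \cite{SRKR} proved that $\beta=1$ is impossible for $k\ge r+3$. At higher rates, the smallest sub-packetization we know of in a general construction is that of Wang, Tamo and Bruck \cite{WTB}:
\begin{equation}\label{eq:wtb}
\ell^*(k,r)\le r^{\lceil k/(r+1)\rceil}.
\end{equation}
For $r+2\le k\le 2r$, this is $r^2$. When parity disks must be repaired as well, $\ell=r^{\lceil n/(r+1)\rceil}$ is achievable \cite{LWHY}, and so is $\ell=r(2r-1)$ for $k\le 2r+1$ \cite{DW,WML}.

In the other direction, a bound of the form $k=O(r\log^2\ell)$ was proved in \cite{GTC}. Alrabiah and Guruswami \cite{AG} strengthened it to
\[
\ell\ge\left(\frac{r^2}{r^2-r+1}\right)^{(k-1)/2},
\]
and conjectured that $k\le(r+1)\log_r\ell+O(1)$. Ihringer \cite{Ihr} treated the case $r=2$, $\ell=4$. The general bounds are strong when $r$ is fixed and $k$ grows. For $k\le2r$, however, the displayed bound is at most $e$, which is weaker than the trivial $\ell\ge r$ once $r\ge3$. These results leave open whether the jump from $r$ to $r^2$ at rate one half is necessary.

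\subsection{Our Contribution:}

We show that the jump is not necessary, and we determine what replaces it. In the regimes of part (c) below, each systematic disk beyond the $r$-th costs asymptotically one more symbol per helper.

\begin{thm}\label{thm:main}
Let $k=r+s$ with $1\le s\le r$.
\begin{enumerate}
\item[(a)] We have $rs/6\le\ell^*(k,r)\le r(2s-1)$.
\item[(b)] As $s\to\infty$, we have $\ell^*(k,r)\ge(1-o(1))\,rs$, uniformly in $r$.
\item[(c)] If $s\to\infty$, and either $r/s\to\infty$ or $r/s$ is a fixed integer, then
\[
\ell^*(k,r)=(1+o(1))\,rs .
\]
\end{enumerate}
\end{thm}

For instance, at the rates $2/3,\,3/5,\,4/7,\ldots$ the minimum sub-packetization is asymptotic to $r^2,\,r^2/2,\,r^2/3,\ldots$. The lower bounds hold over every field, and they apply in particular to codes that repair all disks. The constructions also extend to higher rates.

\begin{cor}\label{cor:high}
If $k=j(r+1)+r+s$ with $j\ge0$ and $2\le s\le r/2$, then $\ell^*(k,r)\le(2s-1)\,r^{j+1}$.
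\end{cor}

For these parameters \eqref{eq:wtb} gives $r^{j+2}$. Table~\ref{tab:small} lists some small cases. We do not settle the conjecture of \cite{AG}, and we have no matching converse above rate $2/3$.

\begin{table}[ht]
\centering
\normalsize
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$(n,k)$ & $(10,6)$ & $(15,9)$ & $(15,11)$ & $(21,12)$ & $(43,23)$\\
\hline
$\ell$ in \cite{WTB} & 16 & 36 & 64 & 81 & 400\\
\hline
$\ell$ in this paper & 8 & 18 & 32 & 27 & 100\\
\hline
\end{tabular}
\caption{Sub-packetization for optimal repair of systematic disks}
\label{tab:small}
\end{table}

Section~\ref{sec:setting} states the geometric problem. Section~\ref{sec:lines} gives a simple construction from lines in a plane, and Section~\ref{sec:designs} saves a further factor of two using block designs. Section~\ref{sec:linear} proves a converse of the right order, and Section~\ref{sec:sharp} obtains the right constant.

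The converse draws on three earlier ideas. Multiplying the repair operators to produce many independent maps comes from \cite{GTC}. Tracking the dimension of the space of maps that preserve a list of subspaces comes from \cite{AG}. The filtration in Section~\ref{sec:linear} is the linear algebra version of that of Harder and Narasimhan \cite{HN}.

\section{Problem Setting}\label{sec:setting}

We write $[m]=\{1,\ldots,m\}$ and let operators act on the left. An \emph{$(m,r,\beta)$ repairing family} consists of a space $V$ of dimension $\ell=r\beta$, subspaces $S_1,\ldots,S_m$ of dimension $\beta$, and operators $\Phi_{t,j}$ on $V$, for $t\in[m]$ and $j\in[r]$, such that
\begin{align}
\Phi_{t,j}S_u&\subseteq S_u\quad\text{for all }u\ne t,\label{eq:inv}\\
\Phi_{t,1}S_t+\cdots+\Phi_{t,r}S_t&=V.\label{eq:span}
\end{align}
By counting dimensions, the sum in \eqref{eq:span} is direct and each $\Phi_{t,j}$ is injective on $S_t$. Any subfamily is again a repairing family. The link with codes is known.

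\begin{prop}\label{prop:translate}
Let $\ell=r\beta$.
\begin{enumerate}
\item[(a)] If an optimal bandwidth $(k+r,k,\ell)$ MDS code exists, then a $(k-1,r,\beta)$ repairing family exists over the same field.
\item[(b)] If a $(k,r,\beta)$ repairing family exists over a finite field, then an optimal bandwidth $(k+r,k,\ell)$ MDS code exists over every sufficiently large finite extension.
\end{enumerate}
\end{prop}

Part (a) is \cite[Theorem 2]{TWB}, in the form given in \cite[Proposition 2]{AG}. Part (b) is the generic scaling argument used in \cite{WTB}. We include its proof in the appendix because our operators need not be invertible.

We also use the tensor product step behind \eqref{eq:wtb}; see \cite{AG,Ihr}. Suppose that $(S_t)$ in $V$ and $(S'_u)$ in $V'$ are repairing families with the same $r$. Then the subspaces $S_t\otimes V'$ and $V\otimes S'_u$, with the operators $\Phi_{t,j}\otimes I$ and $I\otimes\Phi'_{u,j}$, form a repairing family in $V\otimes V'$. The sizes add and the dimensions multiply.

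\section{Primer: A Simple Construction}\label{sec:lines}

Both of our constructions start from $k=r+s$ independent spaces of dimension $\beta$ and impose $s\beta$ linear relations on them. The operators are then sums of maps of rank one.

\begin{thm}\label{thm:lines}
If $s\ge1$ and $\beta=2s-1\le r$, then an $(r+s,r,\beta)$ repairing family exists over every field with at least $r+s$ elements.
\end{thm}

\begin{IEEEproof}
Put $k=r+s$. Choose distinct $\alpha_1,\ldots,\alpha_k\in\F$, and let $L_t=z_0+\alpha_tz_1+\alpha_t^2z_2$. Any three of these linear forms are independent. For $t\ne u$, fix a non-zero common zero $p_{tu}\in\F^3$ of $L_t$ and $L_u$. For fixed $t$, the vectors $p_{tu}$ represent distinct points of the projective line $L_t=0$.

Let $R$ be the space of forms of degree $\beta-1$ in $z_0,z_1,z_2$. Its dimension is $\beta(\beta+1)/2=s\beta$. Let $R_t$ be $R$ modulo the multiples of $L_t$. This is the space of binary forms of degree $\beta-1$ on the line $L_t=0$, and it has dimension $\beta$. Define
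\[
V=(R_1\oplus\cdots\oplus R_k)/R,
\]
where $R$ is mapped diagonally, and let $S_t$ be the image of $R_t$. A form of degree $\beta-1$ divisible by $k-1\ge\beta$ of the $L_u$ is zero. Hence $\dim V=k\beta-s\beta=r\beta$ and $\dim S_t=\beta$.

Fix $t$. For $u\ne t$, the formula
\[
e_u(w_1,\ldots,w_k)=w_u(p_{tu})-w_t(p_{tu})
\]
vanishes on $R$, so it defines a functional on $V$. This functional vanishes on $S_i$ for every $i\notin\{t,u\}$. Consequently, for any $h\in S_u$, the operator $v\mapsto e_u(v)h$ preserves all $S_i$ with $i\ne t$. Moreover, any $\beta$ of the $e_u$ are independent on $S_t$, because a non-zero binary form of degree $\beta-1$ has at most $\beta-1$ projective zeros.

Since $R$ maps onto $R_t$, the subspaces $S_u$ with $u\ne t$ span $V$. Choose a basis of $V$ from their union, and give each basis vector $h$ a label $u(h)\ne t$ with $h\in S_{u(h)}$. No label occurs more than $\beta\le r$ times. Sort the basis by label and deal it cyclically into $r$ piles $D_1,\ldots,D_r$. Each pile then holds $\beta$ vectors with distinct labels. Set
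\[
\Phi_{t,j}\,v=\sum_{h\in D_j}e_{u(h)}(v)\,h .
\]
These operators satisfy \eqref{eq:inv}. Also $\Phi_{t,j}S_t$ is the span of $D_j$, which gives \eqref{eq:span}.
\end{IEEEproof}

For $s=1$ we recover the familiar family of $r+1$ lines in $\F^r$. Tensoring Theorem~\ref{thm:lines} with $j$ copies of that family proves Corollary~\ref{cor:high}. The upper bound in Theorem~\ref{thm:main}(a) also follows. It is Theorem~\ref{thm:lines} when $2s-1\le r$. Otherwise, two copies of the family of lines give $2r+2\ge k$ subspaces in dimension $r^2\le r(2s-1)$.

\section{An Improved Construction from Designs}\label{sec:designs}

We now generalize Example~\ref{ex:small}. The relations will have disjoint supports, which are described by a collection of blocks.

\begin{lem}\label{lem:blocks}
Let $k=r+s$. Suppose that $s\beta$ subsets of $[k]$, called blocks, satisfy the following for every $t\in[k]$.
\begin{enumerate}
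\item[(i)] At most $\beta$ blocks contain $t$.
\item[(ii)] Some set $G_t\subseteq[k]$ contains $t$ and meets every block in exactly one element.
\item[(iii)] Every block $b$ containing $t$ has at least $r/\beta$ elements $u\ne t$ such that $b$ is the only block containing both $t$ and $u$.
\end{enumerate}
Then a $(k,r,\beta)$ repairing family exists over every field.
\end{lem}

\begin{IEEEproof}
Give each $t$ exactly $\beta$ generators: one generator $v_{t,b}$ for each block $b\ni t$, and as many \emph{spare} generators as are needed. Let $V$ be the space on these $k\beta$ generators, subject to the relations
\[
\sum_{u\in b}v_{u,b}=0\qquad\text{for every block }b.
\]
Let $S_t$ be spanned by the generators of $t$. The relations have disjoint supports, and each block has at least two elements. Hence $\dim V=r\beta$ and $\dim S_t=\beta$.

Fix $t$. Deleting all generators $v_{u,b}$ with $u\in G_t$ leaves a basis $E$ of $V$. If $u\ne t$ shares a block with $t$, then $u\notin G_t$, so all $\beta$ generators of $u$ belong to $E$.

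Say that a generator $v$ of $t$ \emph{can reach} $h\in E$ if some operator sends $v$ to $h$, kills the other generators of $t$, and preserves every $S_i$ with $i\ne t$. A spare generator can reach all of $E$, because its coordinate functional vanishes on every other generator.

Next, let $t$ and $u$ be distinct elements of a block $b$. The coordinate functional of $v_{u,b}$ in the basis $E$ takes the value $-1$ on $v_{t,b}$, and vanishes on all generators other than these two. Hence $v_{t,b}$ can reach every generator of $u$.

By (iii), we can therefore assign to the generators $v_{t,b}$ pairwise disjoint sets of $r$ reachable elements of $E$. Since $|E|=r\beta$, the rest of $E$ divides into sets of size $r$, one for each spare generator of $t$. Adding the corresponding operators, we obtain an operator $\Phi_{t,j}$ that satisfies \eqref{eq:inv} and sends every generator of $t$ to the $j$-th element of its set. The images together contain $E$, so \eqref{eq:span} holds.
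\end{IEEEproof}

A \emph{transversal design} $\mathrm{TD}(q+1,s)$ has $q+1$ disjoint groups of $s$ points each, and $s^2$ blocks. Every block meets every group once, and two points in different groups lie in exactly one block. Such a design exists for all $s$ if $q\le2$, and for all prime powers $s\ge q$. By the theorem of Chowla, Erd\H{o}s and Straus on orthogonal Latin squares \cite{CES}, it exists for every fixed $q$ and all sufficiently large $s$.

\begin{thm}\label{thm:designs}
Let $k=r+s$.
\begin{enumerate}
\item[(a)] If $r=qs$ and a $\mathrm{TD}(q+1,s)$ exists, then $\ell^*(k,r)\le rs$.
\item[(b)] If $s\to\infty$ and $r/s\to\infty$, then $\ell^*(k,r)\le(1+o(1))\,rs$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
For (a), apply Lemma~\ref{lem:blocks} to the design, with $\beta=s$ and with $G_t$ the group containing $t$.

For (b), fix $\delta>0$ and let $\beta=\lceil(1+4\delta)s\rceil$. For large $s$, the prime number theorem supplies a prime $p$ with $(1+2\delta)s\le p\le(1+3\delta)s$. Then $p\le\beta$, and $p^2\ge s\beta$ once $s$ is large.

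Choose $M=\lfloor r/p\rfloor$ disjoint groups of $p$ indices in $[k]$. Assign to each group one of the $p+1$ directions of the affine plane $\F_p^2$, as evenly as possible. Match the indices of each group with the $p$ lines in its direction. Now choose $s\beta$ points of the plane. For each of them, form the block of all indices whose line passes through that point.

Condition (i) holds because a line has $p\le\beta$ points. For (ii), take the group of $t$; if $t$ is in no group, take any group together with $t$. For (iii), note that lines in different directions meet in only one point. The number of suitable $u$ is thus at least
\[
M-\left\lceil\frac{M}{p+1}\right\rceil=(1-o(1))\,\frac rp .
\]
This is eventually at least $r/\beta$, since $\beta/p\ge(1+4\delta)/(1+3\delta)$. As $\delta$ is arbitrary, (b) follows.
\end{IEEEproof}

\section{A Linear Converse Bound}\label{sec:linear}

For the rest of the proof, fix an $(m,r,\beta)$ repairing family in $V$. When $m>r$, the subspaces $S_t$ satisfy linear relations. We study the parts of $V$ where these relations are concentrated, and count the maps from those parts back into $V$.

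\subsection{Dense Systems:}

For $T\subseteq[m]$, a \emph{system on $T$} is a finite-dimensional space $U$ with subspaces $U_t$, $t\in T$. Its \emph{degree} is $\deg_TU=\sum_{t\in T}\dim U_t$. A subspace $N\subseteq U$ carries the subspaces $N\cap U_t$, and the quotient $U/N$ carries the images of the $U_t$. Thus
\[
\deg_TU=\deg_TN+\deg_T(U/N).
\]
The space $V$ is a system with $V_t=S_t$. A system on $T$ is also a system on $T-t:=T\setminus\{t\}$.

For real $x$, call $U$ \emph{$x$-dense} on $T$ if every quotient $Q$ of $U$ has $\deg_TQ\ge(1+x)\dim Q$. This property survives passing to a quotient and enlarging the $U_t$. By additivity of degree, if $N$ and $U/N$ are both $x$-dense, then so is $U$.

A system is $0$-dense exactly when the $U_t$ span it. If $U$ is $x$-dense on $T$ with $x>0$, then it is $0$-dense on $T-t$ for every $t\in T$. Indeed, the quotient $Q=U/\sum_{u\ne t}U_u$ has $\deg_TQ\le\dim Q$, so it is zero.

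Every system has a filtration $0=U^0\subset U^1\subset\cdots\subset U^w=U$, obtained by letting $Q_i=U^i/U^{i-1}$ be a non-zero subspace of $U/U^{i-1}$ with the largest ratio of degree to dimension. Write this ratio as $1+x_i$. Maximality implies that $x_1\ge x_2\ge\cdots$ and that $Q_i$ is $x_i$-dense. If $U$ is $0$-dense, all $x_i$ are non-negative, because $Q_w$ is a quotient of $U$.

Fix such a filtration. Let $U[y]$ be the last $U^i$ with $x_i\ge y$, or zero if there is none. Then $U[y]$ is $y$-dense, and
\begin{equation}\label{eq:top}
\deg_T(U/U[y])\le(1+y)\dim(U/U[y]).
\end{equation}
If $U\ne0$ and $\deg_TU\ge(1+y)\dim U$, then $U[y]\ne0$.

Finally, suppose that $U$ is $x$-dense on $T$ and that the filtration is taken on $T-t$. Forgetting $t$ lowers the degree of $U/U[x]$ by at most $\dim U_t$. Therefore
\begin{equation}\label{eq:delete}
\sum_i(x-x_i)^+\dim Q_i\le\dim U_t,
\qquad\text{and so}\qquad
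\dim(U/U[y])\le\frac{\dim U_t}{x-y}\quad\text{for }y<x.
\end{equation}

\subsection{Counting Maps:}

Let $\cH_T(U)$ be the space of linear maps $a:U\to V$ with $aU_t\subseteq S_t$ for all $t\in T$, and let $h_T(U)$ be its dimension. The maps that vanish on a subspace $N$ are identified with $\cH_T(U/N)$. Hence $h_T(U)\le h_T(N)+h_T(U/N)$. For a space of maps $X$ and a subspace $K$, we write $XK$ for the span of all $av$ with $a\in X$ and $v\in K$.

\begin{lem}\label{lem:basic}
Let $U$ be a system on $T$.
\begin{enumerate}
\item[(a)] If $U$ is $0$-dense, then $h_T(U)\le\beta\dim U$. Moreover, for all subspaces $X\subseteq\cH_T(U)$ and $Y\subseteq U$,
\[
\dim XU\le\dim XY+\beta\dim(U/Y).
\]
\item[(b)] If $t\in T$ and the restrictions of $\cH_T(U)$ to $U_t$ form a space of dimension $g$, then
\[
h_{T-t}(U)\ge h_T(U)+(r-1)g\ge rg.
\]
\end{enumerate}
\end{lem}

\begin{IEEEproof}
For (a), choose a basis of $U$, or of $U$ modulo $Y$, from the union of the $U_t$. Each basis vector has all its images in a single $S_t$.

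For (b), the space $\cH_{T-t}(U)$ contains $\sum_j\Phi_{t,j}a_j$ for all $a_1,\ldots,a_r\in\cH_T(U)$. By \eqref{eq:span}, the restrictions of these maps to $U_t$ form a space of dimension $rg$. The space $\cH_{T-t}(U)$ also contains $h_T(U)-g$ independent maps that vanish on $U_t$.
\end{IEEEproof}

\begin{lem}\label{lem:hom}
For $x\ge0$, let $f(x)=\beta/(1+(r-1)x)$. If $U$ is $x$-dense on $T$, then
\begin{equation}\label{eq:hom1}
h_T(U)\le f(x)\dim U.
\end{equation}
If moreover $x>0$, then for every $t\in T$,
\begin{equation}\label{eq:hom2}
h_{T-t}(U)\le f(x)\bigl(\dim U+(r-1)\dim U_t\bigr).
\end{equation}
\end{lem}

\begin{IEEEproof}
The case $x=0$ is Lemma~\ref{lem:basic}(a). For $x>0$ we use induction on $|T|$.

\emph{Base case:} If $T$ is empty, then $U=0$.

\emph{Inductive step:} Take the filtration of $U$ on $T-t$. All $x_i$ are non-negative, so the induction hypothesis gives $h_{T-t}(U)\le\sum_if(x_i)\dim Q_i$. From the definition of $f$,
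\[
f(x_i)\le f(x)\bigl(1+(r-1)(x-x_i)^+\bigr).
\]
Together with \eqref{eq:delete}, this proves \eqref{eq:hom2} for every $x$-dense system on $T$.

To prove \eqref{eq:hom1}, assume $U\ne0$ and replace $U$ by a non-zero quotient that maximizes $\mu=h_T(U)/\dim U$. Pick any $t\in T$. The maps vanishing on $U_t$ form a space of dimension at most $\mu\dim(U/U_t)$. Thus $g\ge\mu\dim U_t$ in Lemma~\ref{lem:basic}(b), and
\[
h_{T-t}(U)\ge\mu\bigl(\dim U+(r-1)\dim U_t\bigr).
\]
Comparison with \eqref{eq:hom2} gives $\mu\le f(x)$.
\end{IEEEproof}

We can now prove the converse up to a constant. We forget the subspaces one at a time. Each step either shrinks the dense part or creates new maps on it, and Lemma~\ref{lem:hom} limits the total number of new maps.

\begin{thm}\label{thm:linear}
Every $(m,r,\beta)$ repairing family satisfies
\[
m<r+\frac{3r}{r-1}\,\beta\le r+6\beta .
\]
\end{thm}

\begin{IEEEproof}
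Let $y=\beta/(r-1)$, so that $f(y)<1$. Put $W_m=V[y]$, computed on $[m]$. For $t=m,\ldots,1$, put $W_{t-1}=W_t[y]$, computed on $[t-1]$. Each $W_t$ is $y$-dense on $[t]$, and $W_0=0$. Write
\[
K_t=W_t\cap S_t,\qquad q_t=\dim(W_t/W_{t-1}),\qquad c_t=h_{[t]}(W_t).
\]
Clearly $\sum_tq_t\le\ell$.

Let $e_t=\deg_{[t]}W_t-(1+y)\dim W_t$. By \eqref{eq:top}, we have $e_m\ge m\beta-(1+y)\ell$ and $e_{t-1}\ge e_t-\dim K_t$. Since $e_0=0$,
\begin{equation}\label{eq:excess}
\sum_t\dim K_t\ge(m-r-ry)\beta .
\end{equation}

For a fixed $t$, let $A=\cH_{[t]}(W_t)$ and $B=\cH_{[t-1]}(W_t)$. Let $J\subseteq B$ consist of the maps vanishing on $W_{t-1}$, and put $b_t=\dim B/(A+J)$. Restriction to $W_{t-1}$ gives $\dim B/J\le c_{t-1}$. Lemma~\ref{lem:hom}, applied to $W_t/W_{t-1}$ on $[t]$, gives $\dim(A\cap J)\le f(y)q_t$. Hence $b_t\le c_{t-1}-c_t+f(y)q_t$. Since $c_0=0$, summation yields
\[
\sum_tb_t\le f(y)\ell<\ell .
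\]

The space $BK_t$ contains the direct sum of the $r$ spaces $\Phi_{t,j}AK_t$. On the other hand, $\dim JK_t\le\beta q_t$ by Lemma~\ref{lem:basic}(a). Therefore
\[
r\dim AK_t\le\dim BK_t\le\dim AK_t+\beta q_t+b_t\dim K_t .
\]
Since $A$ contains the inclusion map and $\dim K_t\le\beta$, we get $(r-1)\dim K_t\le\beta(q_t+b_t)$. Summing over $t$ and using \eqref{eq:excess} gives $(r-1)(m-r-ry)<2r\beta$. This is the claimed bound.
\end{IEEEproof}

By Proposition~\ref{prop:translate}(a), a code with $k=r+s$ has $s-1<6\beta$, that is, $s\le6\beta$. This completes the proof of Theorem~\ref{thm:main}(a).

\section{Closing In: The Sharp Constant}\label{sec:sharp}

The bound $\dim XU\le\beta\dim U$ of Lemma~\ref{lem:basic}(a) can be tight when the subspaces $U_t$ are independent. We first show that it is far from tight when they satisfy enough relations.

\begin{lem}\label{lem:image}
Let $P$ be $y$-dense on $T$, with $y>0$ and $\deg_TP\le3\dim P$. Then $X=\cH_T(P)$ satisfies
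\[
\dim XP\le(2f(y)+3)\sqrt\beta\,\dim P .
\]
\end{lem}

\begin{IEEEproof}
Let $p=\dim P$. If $p>r\sqrt\beta$, the claim follows from $\dim V=r\beta$. So assume $p\le r\sqrt\beta$.

Call $u\in T$ \emph{small} if $\dim P_u\le\sqrt\beta$. For a small $u$ and $v\in P_u$, Lemma~\ref{lem:basic}(b) and \eqref{eq:hom2} give
\[
\dim Xv\le\frac{h_{T-u}(P)}r\le f(y)\Bigl(\frac pr+\sqrt\beta\Bigr)\le2f(y)\sqrt\beta .
\]
The sum of the $P_u$ over small $u$ has a basis of at most $p$ such vectors. There are at most $3p/\sqrt\beta$ other indices $u$, and each has $\dim XP_u\le\beta$. Adding the two contributions proves the lemma.
\end{IEEEproof}

The next lemma is the main step. If a subspace is too dense, then either we can double its number of maps at a small cost in density, or we can find a smaller subspace of the same density.

\begin{lem}\label{lem:dichotomy}
Assume $\beta\le r$ and $m\le3r$. Let $4/r\le\eps\le1/10$, put
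\[
\tau=\frac\beta r,\qquad\eta=\frac{3\sqrt\beta}{\eps^2r},
\]
and assume $\eta\le\eps\tau$. Let $U\subseteq V$ be non-zero and $x$-dense on $T$, where $(1+4\eps)\tau\le x\le2$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] For some $t\in T$, there is a subspace $Y\subseteq U$ that is $(x-\eta)$-dense on $T-t$ and has
\[
h_{T-t}(Y)\ge\max\{2h_T(U),\ \eps r/2\}.
\]
\item[(ii)] There is a non-zero subspace $U'\subseteq V$ that is $x$-dense on $T$ and has
\[
\dim U'\le(1-\eps^2/144)\dim U.
\]
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Assume that (i) fails. Let $X=\cH_T(U)$, $c=\dim X$ and $d=\dim U$. The inclusion map belongs to $X$, so $c\ge1$. In the first two steps we fix $t\in T$ with $\kappa=\dim U_t>0$.

\smallskip
\emph{Step 1: Maps that kill the dense part have a small joint image.}
Put $y=\eps\tau$. Using the filtration of $U$ on $T-t$, let
\[
Y=U[x-\eta]\ \subseteq\ Z=U[y].
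\]
The factors of $P=Z/Y$ have $y\le x_i\le2$. So $P$ is $y$-dense on $T-t$, and its degree is at most $3\dim P$. By \eqref{eq:delete},
\[
\dim P\le\frac\kappa\eta,\qquad\dim(U/Z)\le\frac{\kappa}{(1+3\eps)\tau}.
\]
Since $y\le1$, we have $f(y)\le\beta/(ry)=1/\eps$, and hence $2f(y)+3\le3/\eps$.

Let $J$ consist of the maps in $\cH_{T-t}(U)$ that vanish on $Y$. Lemma~\ref{lem:image} bounds $\dim JZ$, and Lemma~\ref{lem:basic}(a) then gives
\begin{equation}\label{eq:JU}
\dim JU\le\frac{3\sqrt\beta}{\eps}\cdot\frac\kappa\eta+\frac{r\kappa}{1+3\eps}
\le\eps r\kappa+(1-2\eps)r\kappa=(1-\eps)r\kappa .
\end{equation}

\smallskip
\emph{Step 2: A large subspace of $X$ loses rank on $U_t$.}
Consider the linear map
\[
\Psi:X^r\to\cH_{T-t}(Y),\qquad(a_1,\ldots,a_r)\mapsto\Bigl(\sum_j\Phi_{t,j}a_j\Bigr)\Big|_Y .
\]
Let $X_j\subseteq X$ consist of the entries $a_j$ of the tuples $(a_1,\ldots,a_j,0,\ldots,0)$ in $\ker\Psi$. Then
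\[
\operatorname{rank}\Psi=\sum_j\dim(X/X_j).
\]
For each such tuple, $\sum_i\Phi_{t,i}a_i$ lies in $J$. Hence the projection of $JU\cap\bigoplus_{i\le j}\Phi_{t,i}S_t$ to its $j$-th summand contains $\Phi_{t,j}X_jU_t$. By \eqref{eq:JU},
\[
\sum_j\dim X_jU_t\le\dim JU\le(1-\eps)r\kappa .
\]
Because $(1-\eps/2)^2>1-\eps$, at least $\eps r/2$ values of $j$ satisfy $\dim X_jU_t\le(1-\eps/2)\kappa$.

None of these $X_j$ contains the inclusion map, so $\operatorname{rank}\Psi\ge\eps r/2$. As (i) fails, we must have $\operatorname{rank}\Psi<2c$. One of these $X_j$ therefore has codimension less than $4c/(\eps r)$ in $X$. Call it $X^{(t)}$. Every $a\in X^{(t)}$ satisfies
\begin{equation}\label{eq:kernel}
\dim(\ker a\cap U_t)\ge\frac\eps2\dim U_t .
\end{equation}

\smallskip
\emph{Step 3: One map loses rank on many subspaces.}
Among the indices with $U_t\ne0$, let $T'$ consist of the $\lfloor\eps r/4\rfloor$ with the largest $\dim U_t$, or of all of them if there are fewer. Since $\lfloor\eps r/4\rfloor\ge\eps r/8$ and $|T|\le3r$,
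\[
\sum_{t\in T'}\dim U_t\ge\frac\eps{24}\deg_TU\ge\frac{\eps d}{24}.
\]
The codimensions of the $X^{(t)}$, $t\in T'$, add up to less than $c$. So these spaces contain a common map $a\ne0$. By \eqref{eq:kernel}, its kernel $N$ has $\deg_TN\ge\eps^2d/48$.

If $\dim N\ge\eps^2d/144$, take $U'=aU$. This is a quotient of $U$ whose subspaces may have been enlarged, so it is $x$-dense. Otherwise, $\deg_TN>3\dim N$, and we take $U'=N[x]$. This is non-zero because $x\le2$, and its dimension is less than $\eps^2d/144$. In both cases (ii) holds.
\end{IEEEproof}

Neither alternative can occur very often, and this gives the sharp bound.

\begin{thm}\label{thm:sharp}
Every $(m,r,\beta)$ repairing family with $2\le\beta\le r$ satisfies
\[
m<r+\beta+250\,\beta^{9/10}(\log_2\beta)^{2/5}.
\]
\end{thm}

\begin{IEEEproof}
Put $\Lambda=\log_2\beta\ge1$ and $\eps=5\beta^{-1/10}\Lambda^{2/5}$. The claim is that $m<r+(1+50\eps)\beta$. For $\eps>1/10$, it follows from Theorem~\ref{thm:linear}.

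Let $\eps\le1/10$, and suppose for a contradiction that $m\ge r+(1+5\eps)\beta$. After discarding subspaces, we may assume in addition that $m\le3r$. Define $\tau$ and $\eta$ as in Lemma~\ref{lem:dichotomy}. We have $\eps r\ge\eps\beta\ge5$, and
\begin{equation}\label{eq:budget}
\frac{\eps\tau}\eta=\frac{\eps^3\sqrt\beta}3>\frac{1000\Lambda^2}{\eps^2}.
\end{equation}

Start with $T=[m]$, $x=(1+5\eps)\tau$ and $U=V[x]$. This subspace is non-zero, since $\deg_TV=m\beta\ge(1+x)\ell$. As long as $x\ge(1+4\eps)\tau$, apply Lemma~\ref{lem:dichotomy}. In case (i), replace $(T,U,x)$ by $(T-t,Y,x-\eta)$. In case (ii), replace $U$ by $U'$.

At every stage $U$ is non-zero and $\tau$-dense on $T$, and $\dim U$ never increases. Since $f(\tau)\le1$, Lemma~\ref{lem:hom} gives
\[
h_T(U)\le\dim U\le r\beta .
\]
We also have $\dim U\ge r/\beta$. To see this, pick $t\in T$ and a non-zero $v\in U_t$. The $r$ vectors $\Phi_{t,j}v$ are independent. By Lemma~\ref{lem:basic}(a) on $T-t$, they lie in a space of dimension at most $\beta\dim U$.

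It follows that the number of steps of type (ii) is at most
\[
\frac{144\ln(\beta^2)}{\eps^2}\le\frac{200\Lambda}{\eps^2}.
\]
A run of $g\ge1$ consecutive steps of type (i) ends with $h_T(U)\ge2^{g-1}\eps r/2$. Hence $2^g\le4\beta/\eps\le\beta^2$, and $g\le2\Lambda$. The total number of steps of type (i) is thus at most
\[
2\Lambda\Bigl(\frac{200\Lambda}{\eps^2}+1\Bigr)\le\frac{402\Lambda^2}{\eps^2}.
\]

The process therefore stops. But by \eqref{eq:budget}, these steps lower $x$ by less than $\eps\tau$ in total. So $x\ge(1+4\eps)\tau$ still holds when it stops, which is a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Write $\ell^*(k,r)=r\beta$. If $\beta>r$, then $\beta>s$ and (b) holds. Otherwise, part (a) shows that $\beta\to\infty$ with $s$. Theorem~\ref{thm:sharp} with $m=k-1$ then gives $s\le(1+o(1))\beta$, with an error term that does not depend on $r$. This proves (b). Combining it with Theorem~\ref{thm:designs} proves (c).
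\end{IEEEproof}

\section{Conclusion}

For rates above $1/2$ and up to $2/3$, the minimum sub-packetization for optimal repair of systematic disks has order $r(k-r)$. The leading constant is $1$ in the regimes of Theorem~\ref{thm:main}(c). The cost of exceeding rate one half therefore grows gradually, and the jump in \eqref{eq:wtb} is a feature of that construction only.

The converse also applies when fewer helpers are used. A linear $(n,k,d)$ MSR code with $d>k$, restricted to $d+1$ disks, is an optimal bandwidth code with $r=d-k+1$. Theorem~\ref{thm:linear} then shows that each helper must send at least $(2k-d-1)/6$ symbols. This gives a quantitative counterpart to the impossibility result of \cite{SRKR} for scalar repair.

\emph{Open Problems}: The conjecture $k\le(r+1)\log_r\ell+O(1)$ of \cite{AG} remains open. We do not know whether Corollary~\ref{cor:high} has the optimal order for $j\ge1$. When $r/s$ tends to a finite limit that is not an integer, our bounds leave a gap of a factor of at most two. Finally, our codes use large fields and repair only the systematic disks optimally. It would be useful to remove either restriction at the same sub-packetization.

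\appendices
\section{Proof of Proposition~\ref{prop:translate}(b)}

Extend scalars to a large finite field, and replace every $\Phi_{t,j}$ by $\Phi_{t,j}+\mu I$. This preserves \eqref{eq:inv}. Condition \eqref{eq:span} is the non-vanishing of a determinant that is a polynomial in $\mu$ and is non-zero at $\mu=0$. Invertibility of each operator also excludes only finitely many $\mu$. We may therefore assume that all $\Phi_{t,j}$ are invertible.

Identify $V$ with the row vectors of length $\ell$, and let $M_{j,t}$ be the matrix of $\Phi_{t,j}$ acting by right multiplication. Systematic disk $t$ stores a column vector $v_t$, and parity disk $j$ stores
\[
v_{k+j}=\sum_{t=1}^k\lambda_{j,t}M_{j,t}v_t .
\]
The code is MDS if every square block submatrix of $(\lambda_{j,t}M_{j,t})$ is invertible. The determinant of such a submatrix is a non-zero polynomial in the $\lambda_{j,t}$: set them to $1$ on its block diagonal and to $0$ elsewhere. Over a sufficiently large field, we can choose non-zero $\lambda_{j,t}$ for which none of these determinants vanishes.

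To repair disk $t$, let $B_t$ be a $\beta\times\ell$ matrix with row space $S_t$. Every other disk $i$ sends the $\beta$ symbols $B_tv_i$. For $u\in[k]\setminus\{t\}$, condition \eqref{eq:inv} shows that $B_tM_{j,u}v_u$ can be computed from $B_tv_u$. Subtracting these terms from the messages of the parity disks leaves $\lambda_{j,t}B_tM_{j,t}v_t$ for all $j\in[r]$. By \eqref{eq:span}, these symbols determine $v_t$. \hfill$\square$

\end{document}
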